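\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\cc}{\mathbb C}
\newcommand{\F}{\mathcal F}
\newcommand{\D}{\mathcal D}
\newcommand{\Hs}{\mathcal H}
\newcommand{\Wg}{\mathcal W}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fk}{\mathfrak k}
\newcommand{\al}{\alpha}
\newcommand{\de}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\ot}{\otimes}
\DeclareMathOperator{\Ad}{Ad}

\begin{document}
\title[Derivations of simple $C^*$-algebras]{Derivations of simple $C^*$-algebras, compact Lie groups, and the generator problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

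\subjclass[2020]{46L57; 46L55, 47D06, 22E46}
\keywords{Unbounded derivations, simple $C^*$-algebras, compact Lie groups, ergodic actions, generators.}

\begin{abstract}
An action of a compact Lie group $G$ on a $C^*$-algebra determines a dense subalgebra of $G$-finite elements. The generator problem asks whether a $*$-derivation with this domain integrates to a flow. We show that the answer is affirmative for every action on a simple $C^*$-algebra, provided that the centre of the identity component of $G$ has dimension at most one. Nothing is assumed about the action or about the smoothness of the values of the derivation. For connected groups the condition on the centre is also necessary. When $G$ is semisimple and the algebra is unital and simple, we find all such derivations: each is the sum of an element of the Lie algebra and an inner derivation.
\end{abstract}

\maketitle
\tableofcontents

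\section{Introduction}
By a theorem of Sakai, an everywhere defined derivation of a unital simple $C^*$-algebra is inner, \cite{Sak}. Densely defined derivations admit no comparable description, but much more can be hoped for when the domain comes from the action of a Lie group. The derivations on such a domain are noncommutative vector fields. Their study goes back to a question of Sakai about rotation algebras, see \cite{BEJ}, and it is the subject of Bratteli's lecture notes \cite{Bra}.

Let $\al$ be an action of a compact Lie group $G$ on a $C^*$-algebra $A$. We write $\F_G(A)$ for the dense $*$-subalgebra of elements whose orbits span finite dimensional spaces. Each $Y$ in the Lie algebra $\fg$ acts on it by the derivation $\de_Y(a) := \frac{d}{dt}\big|_{t=0}\al_{\exp(tY)}(a)$. The two basic questions about a $*$-derivation $\de : \F_G(A) \to A$ are:
\begin{enumerate}
\item Is $\de$ a \emph{pregenerator}? That is, is $\de$ closable, with a closure which generates a strongly continuous one-parameter group of $*$-automorphisms?
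\item How far is $\de$ from being one of the derivations $\de_Y$?
\end{enumerate}

For commutative algebras the first question has a negative answer, since a continuous vector field need not have unique integral curves. The generator theorems in that setting therefore require the values of $\de$ to be differentiable, see \cite{BDGR}.

It has long been known that simplicity can sometimes replace this requirement. For one-parameter groups we refer to \cite{BEJ} and to Kishimoto's theorem on approximately inner flows, \cite{Kis}. For non-abelian compact groups, the closest results that we know of are due to Bratteli and Goodman, Bratteli and Evans, and Bratteli and Kishimoto, \cite{BrGo,BrEv,BrKi}. These start from a representation of a special kind, for example one in which the fixed point algebra has trivial relative commutant, or one whose translates are mutually disjoint. Hypotheses of this type led to the theory of quasi-product actions, \cite{BEK}.

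Our aim is to find out when simplicity alone is enough. It turns out that this depends only on the centre of the group.

\begin{thm}[Generation]\label{t:gen}
Let $G$ be a compact connected Lie group. The following are equivalent:
\begin{enumerate}
\item For every action of $G$ on a simple $C^*$-algebra $A$, every $*$-derivation $\de : \F_G(A) \to A$ is a pregenerator.
\item The centre of $G$ has dimension at most one.
\end{enumerate}
\end{thm}

The algebra is not required to be unital or separable. The theorem covers all actions of $U(n)$ and of compact semisimple groups. Since $G$ and its identity component have the same finite elements, the positive part extends at once to disconnected groups whose identity component satisfies (2). It also applies to continuous $*$-derivations on the Fr\'echet algebra of smooth elements, in which $\F_G(A)$ is dense.

Our second result says that the semisimple part of $G$ contributes nothing beyond its own Lie algebra. It is an unbounded counterpart of Sakai's theorem.

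\begin{thm}[Decomposition]\label{t:dec}
Let a compact connected Lie group $G$ act on a unital simple $C^*$-algebra $A$, and let $Z_G$ be the identity component of the centre of $G$. For every $*$-derivation $\de : \F_G(A) \to A$ there is a $Y \in \fg$ such that $\de - \de_Y$ extends to a $*$-derivation $\F_{Z_G}(A) \to A$.

In particular, if $G$ is semisimple, then there is a selfadjoint $h \in A$ with
\[
\de(a) = \de_Y(a) + i[h,a] \quad \text{for all } a \in \F_G(A).
\]
\end{thm}

The idea of the proofs is to shrink the group. Suppose that $G$ moves some central elements, either in a weak closure of $A$ or in a quotient of its continuous part. These elements serve as coordinates, and in the corresponding directions any derivation is given by a tangent vector. Simplicity allows us to read off this tangent vector at a single point. We repeat the procedure until no further coordinates exist, and then prove that the semisimple part of the remaining group is implemented by multipliers of $A$.

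This last step needs a fact about ergodic actions: if a compact connected Lie group acts ergodically on a factor, then its commutator subgroup acts by inner automorphisms. For $SU(2)$ this is due to Wassermann, \cite{Was}, and the general question goes back to \cite{HLS} and to Jones. We know of no published proof in general and therefore include one. We claim no priority for this auxiliary fact, nor for the existence of non-generating derivations on simple algebras. The contribution of the paper is Theorem \ref{t:dec} and the implication (2)$\Rightarrow$(1) in Theorem \ref{t:gen}. Non-compact groups are not treated.
\medskip

The paper is organized in the following way.

Section \ref{s:con} records some consequences of Ringrose's automatic continuity theorems.

Section \ref{s:red} contains the reduction from a group to the stabilizer of a central character.

Sections \ref{s:fin} and \ref{s:rec} concern ergodic actions on factors and are independent of the preceding sections. We first show that an action without inner directions has only finitely many irreducible covariant representations. A reciprocity formula for characters then forces the group to be abelian.

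In Section \ref{s:dec} these results are combined to prove Theorem \ref{t:dec}. The positive part of Theorem \ref{t:gen} follows in Section \ref{s:gen}, and the converse is obtained from an example in Section \ref{s:exa}.

\section{Continuity and extensions}\label{s:con}
\emph{In this section $H$ is a compact Lie group.}
\medskip

Actions on $C^*$-algebras are point-norm continuous, and actions on von Neumann algebras are point-$\sigma$-weakly continuous. For an algebra $B$ of either kind, $B^H$ denotes the fixed point algebra and $\F_H(B)$ is the algebraic sum of the isotypic components $B(\rho)$, $\rho \in \widehat H$. The letters $V,W$ stand for finite dimensional unitary representations, and elements of $B \ot V$ are viewed as columns over $B$.

Taking entries gives an isomorphism of Banach spaces $(B \ot \overline{V}_\rho)^H \ot V_\rho \cong B(\rho)$. Thus a linear map on $\F_H(B)$ is bounded on all isotypic components exactly when its entrywise extension is bounded on all the spaces $(B \ot V)^H$.

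We use two theorems from \cite{Rin}. A derivation from a $C^*$-algebra into a Banach bimodule is bounded. If the algebra acts on a Hilbert space $\Hs$ and the bimodule is $B(\Hs)$, then the derivation has a $\sigma$-weakly continuous extension to the weak closure. The next two lemmas are standard consequences, compare \cite{Bra}.

\begin{lemma}\label{l:con}
Let $H$ act on a $C^*$-algebra $B$, let $\sigma : B \to B(\Hs)$ be a representation, and let $\partial : \F_H(B) \to B(\Hs)$ be linear with $\partial(ab) = \partial(a)\sigma(b) + \sigma(a)\partial(b)$. Then $\partial$ is bounded on each isotypic component. Moreover, $\partial$ vanishes on $\F_H(I)$ for every closed invariant ideal $I \subseteq \ker\sigma$.
\end{lemma}
\begin{proof}
The $C^*$-algebra $B_V := (B \ot B(\cc \oplus V))^H$ consists of matrices over $\F_H(B)$ and has $(B \ot V)^H$ as a corner. The entrywise extension of $\partial$ is a derivation on $B_V$ and is therefore bounded.

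The algebra $I^H$ contains an approximate unit for $I$. By Cohen's factorization theorem each $b \in I(\rho)$ is a product $b'c$ with $b' \in I(\rho)$ and $c \in I^H$. Hence $\partial(b) = 0$.
\end{proof}

\begin{lemma}\label{l:ext}
Let $H$ act on a $C^*$-algebra $A$, and let $M$ be the weak closure of $A$ in a faithful non-degenerate covariant representation. Every $*$-derivation $\de : \F_H(A) \to A$ extends to a $*$-derivation $\F_H(M) \to M$ which is bounded on each isotypic component.
\end{lemma}
\begin{proof}
The weak closure of $A_V$ is $M_V$. Applying the second theorem of Ringrose to $A_V$ and taking entries, we get bounded $\sigma$-weakly continuous extensions $M(\rho) \to M$. The Leibniz rule persists because multiplication is separately $\sigma$-weakly continuous and the product of two isotypic components lies in a finite sum of such components.
\end{proof}

\section{Reduction to stabilizers}\label{s:red}
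\emph{In this section a compact Lie group $G$ acts on a non-zero simple $C^*$-algebra $A$.}
\medskip

For a closed subgroup $H \subseteq G$, a $*$-derivation $\F_H(A) \to A$ will be called an \emph{$H$-derivation}. Notice that the domain grows when the subgroup shrinks.

\begin{dfn}
Let $H' \subseteq H$ be closed subgroups of $G$. We say that $H$ \emph{reduces to} $H'$ if for every $H$-derivation $\de$ there is a $Y$ in the Lie algebra of $H$ such that $\de - \de_Y$ extends to an $H'$-derivation.
\end{dfn}

This relation is transitive, and every $H$ reduces to its identity component.

Fix a closed subgroup $L \subseteq G$ and a non-zero, non-degenerate covariant representation of $(A,L)$. It is faithful on $A$. Put $M := A''$ and let $B$ be the norm closure of $\F_L(M)$. Then $B$ is a unital $C^*$-algebra containing $A$, and $L$ acts on it continuously.

Suppose that $I \subseteq B$ is a closed $L$-invariant ideal which does not contain $A$. Choose an irreducible representation $\sigma : B/I \to B(\Hs)$ which is non-zero on $A$. By simplicity, $\sigma$ is isometric on $A$. Write the centre of $B/I$ as $C(\Omega)$, with $\al_g(f) = f(g^{-1}\,\cdot)$, and let $x \in \Omega$ be the central character of $\sigma$.

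\begin{prop}\label{p:red}
Every closed subgroup $H \subseteq L$ reduces to the stabilizer $H_x$. Consequently, $L$ reduces to the normal subgroup $\bigcap_{g \in L} L_{gx}$.
\end{prop}
\begin{proof}
Let $\de$ be an $H$-derivation, extended to $\F_H(M)$ by Lemma \ref{l:ext}. View $\sigma$ as a representation of $B$ and use Arveson's theorem to extend it to a unital completely positive map $\Phi : M \to B(\Hs)$. This is a $B$-bimodule map, so $\partial := \Phi \circ \de$ satisfies the hypothesis of Lemma \ref{l:con} on $\F_H(B)$. The quotient map is surjective on isotypic components, and hence $\partial$ descends to $\F_H(B/I)$.

Let $f \in \F_H(C(\Omega))$. For $b \in \F_H(B/I)$ we have $0 = \partial([f,b]) = [\partial(f),\sigma(b)]$, so $\partial(f)$ is a scalar. Thus $\partial$ restricts to a point derivation at $x$. By Lemma \ref{l:con}, applied to $C(\Omega)$ and the ideal of the orbit $Hx$, this point derivation factors through $\F_H(C(H/H_x))$. The latter is the coordinate ring of the smooth affine variety $H_\cc/(H_x)_\cc$, so its point derivations at the base point are induced by the complexified Lie algebra of $H$. Since $\partial$ preserves adjoints, we find a $Y$ in the real Lie algebra such that $\partial' := \partial - \sigma \circ \de_Y$ vanishes on $\F_H(C(\Omega))$. It follows that
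\begin{equation}\label{eq:lin}
\partial'(fb) = f(x)\,\partial'(b) \qquad f \in \F_H(C(\Omega)),\ b \in \F_H(B/I).
\end{equation}

Let $V$ be a representation of $H$ and let $\gamma$ be the diagonal action on $(B/I) \ot V$. By Lemma \ref{l:con}, $\partial'$ has finite norm $C_V$ on the $H$-invariant columns. We claim that
\begin{equation}\label{eq:sta}
\|\partial'(b)\| \leq C_V \|b\| \quad \text{for all } b \in (\F_H(B/I) \ot V)^{H_x}.
\end{equation}
Choose $\phi_0 \geq 0$ in $C(\Omega)$ with $\phi_0(x) > 0$, let $\bar\phi_0$ be its average over $H$, and put $\phi := \phi_0/\max(\bar\phi_0,\bar\phi_0(x))$. The average of $\phi$ is at most one, and it equals one at $x$. The column
\[
b_\phi := \int_H \al_h(\phi)\,\gamma_h(b)\,dh
\]
is $H$-invariant. Evaluation in irreducible representations shows that $\|b_\phi\| \leq \|b\|$.

Write $\gamma_h(b)$ as a finite sum $\sum_j c_j(h) b_j$, where the $c_j$ are representative functions and the $b_j$ are $H$-finite. Then $b_\phi = \sum_j f_j b_j$, where $f_j := \int_H c_j(h)\al_h(\phi)\,dh$ is $H$-finite. By \eqref{eq:lin},
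\[
\partial'(b_\phi) = \int_H \phi(h^{-1}x)\,\partial'(\gamma_h(b))\,dh.
\]
As the support of $\phi_0$ shrinks to $x$, the probability measures $\phi(h^{-1}x)\,dh$ concentrate on $H_x$. Hence $\partial'(b_\phi) \to \partial'(b)$, which proves \eqref{eq:sta}.

On $\F_H(A)$ we have $\partial' = \sigma \circ (\de - \de_Y)$, and $\sigma$ is isometric on $A$. Every irreducible representation of $H_x$ is contained in some $V$. So \eqref{eq:sta} shows that, for each $\rho \in \widehat{H_x}$, the map $\de - \de_Y$ is bounded on the dense subspace $\F_H(A) \cap A(\rho)$ of $A(\rho)$. Its extension by continuity is an $H_x$-derivation. This proves the first assertion.

We may replace $\sigma$ by $\sigma \circ \al_g^{-1}$, whose central character is $gx$. By transitivity, $L$ then reduces to every finite intersection of the groups $L_{gx}$. The closed subgroups of a compact Lie group satisfy the descending chain condition, so the full intersection is a finite one.
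\end{proof}

\section{Ergodic actions and covariant representations}\label{s:fin}
\emph{In this section and the next, $\al$ is an action of a compact connected Lie group $K$ on a factor $D$, with $D^K = \cc$.}
\medskip

The theorem of H{\o}egh-Krohn, Landstad and St{\o}rmer says that the invariant normal state $\tau$ on $D$ is a trace and that the isotypic components of $D$ are finite dimensional, \cite{HLS}. Put $\D := \F_K(D)$ and fix an invariant inner product on the Lie algebra $\fk$. We call $X \in \fk$ \emph{inner} if $\de_X = [h,\cdot\,]$ on $\D$ for some $h \in D$. It will be convenient to write $d_X := -i\de_X$.

The next proof uses Gordin's device of correcting an additive functional to a martingale, \cite{Gor}.

\begin{lemma}\label{l:gro}
Let $X \in \fk$. If there is a state $\omega$ on $D$ with $\omega(a^* d_X(a)) \geq 0$ for all $a \in \D$, then $X$ is inner.
\end{lemma}
\begin{proof}
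Suppose that $X$ is not inner. Let $\D_2$ be the sum of the isotypic components which belong to subrepresentations of $\cc \oplus \fk_\cc \oplus (\fk_\cc \ot \fk_\cc)$. Since $\D_2$ is finite dimensional and $D$ is a factor, there is a finite dimensional, invariant, selfadjoint subspace $E \subseteq \D$ such that
\begin{enumerate}
\item only the scalars in $\D_2$ commute with $E$;
\item no element of $\D_2$ implements $d_X$ on $E$.
\end{enumerate}
Choose an orthogonal basis $a_1,\ldots,a_m$ of $E \subseteq L^2(D,\tau)$, consisting of selfadjoint elements of equal length. The element $\sum_j a_j^2$ is invariant, so we may assume that it equals $1$. The map $\Psi(b) := \sum_j a_j b a_j$ is equivariant and trace preserving, and
\[
\tau\big(b^*(b - \Psi(b))\big) = \tfrac12 \sum_j \|[a_j,b]\|_2^2.
\]
By (1), $\Psi - 1$ is invertible on $\D_2 \cap \ker\tau$.

For $Y \in \fk$, put $w_Y := \sum_j a_j d_Y(a_j)$. Differentiation of $\sum_j a_j^2 = 1$ shows that $w_Y$ is selfadjoint and has trace zero. It depends linearly and equivariantly on $Y$, so it lies in $\D_2$. The same holds for $F_Y := (\Psi - 1)^{-1}(w_Y)$. The derivation $d := d_X - [F_X,\cdot\,]$ now satisfies
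\[
\sum_j a_j d(a_j) = 0 \quad \text{and} \quad \gamma := \sum_j a_j d^2(a_j) = \sum_j d(a_j)^* d(a_j).
\]
The element $\gamma$ is the value at $(X,X)$ of an equivariant bilinear map, so $\gamma \in \D_2$. By (2), $c := \tau(\gamma) > 0$.

Replacing $a$ by $a + z$, $z \in \cc$, in the hypothesis gives $\omega \circ d_X = 0$. If $\xi$ is the cyclic vector of $\omega$, then $a\xi \mapsto d_X(a)\xi$ is therefore a well-defined positive symmetric operator on $\D\xi$. Add $\|F_X\| - F_X$ to it. The result is a positive operator $P$ on $\D\xi$ with $Pa = aP + d(a)$ for $a \in \D$. Extending $\Psi$ to operators on $\D\xi$ by the same formula, we obtain
\[
\Psi(P) = P, \qquad \Psi(P^2) = P^2 + \gamma, \qquad \Psi(P^3) = P^3 + 3\gamma P + \gamma'
\]
for some $\gamma' \in \D$.

Put $\omega_n := \langle \xi, \Psi^n(\cdot)\xi\rangle$, a finite convex combination of vector states. The first identity says that $\omega_n(P)$ is constant. Since $\gamma - c \in (\Psi - 1)(\D_2)$, the second gives $\omega_n(P^2) = cn + O(1)$. The third, together with $|\omega_n(\gamma P)| \leq \|\gamma\|\,\omega_n(P^2)^{1/2}$, gives $\omega_n(P^3) = O(n^{3/2})$. But $P \geq 0$ implies $\omega_n(P^2)^2 \leq \omega_n(P)\,\omega_n(P^3)$, which fails for large $n$.
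\end{proof}

Realize the crossed product as $\mathcal N := (D \mathbin{\bar\ot} B(L^2K))^K$, where $K$ acts on $L^2K$ by right translations. It is generated by a copy of $D$ and the left regular representation. The isotypic projections $p_\rho$ of the latter have finite rank and sum to one, and the algebras $(1 \ot p_\rho)\mathcal N(1 \ot p_\rho)$ are finite dimensional. Hence
\[
\mathcal N \cong \bigoplus_{y \in \mathcal I} B(\Hs_y),
\]
where each $\Hs_y$ is a covariant representation of $(D,K)$, and each $\rho \in \widehat K$ occurs in only finitely many of the $\Hs_y$.

\begin{prop}\label{p:fin}
If no non-zero element of $\fk$ is inner, then $\mathcal I$ is finite.
\end{prop}
\begin{proof}
In $\Hs_y$, choose a unit highest weight vector $\xi$ belonging to the least eigenvalue of the Casimir operator $\Delta$, and let $\la \in \fk$ be its weight. If $\mathcal I$ is infinite, there is a sequence of indices $y$ along which $|\la| \to \infty$.

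Let $J_1,\ldots,J_n$ be the selfadjoint generators associated with an orthonormal basis $X_1 = \la/|\la|, X_2,\ldots,X_n$ of $\fk$. Thus $\Delta = \sum_i J_i^2$ and $[J_i,a] = d_{X_i}(a)$. The eigenvalue of $\Delta$ on $\xi$ is $|\la|^2 + O(|\la|)$, and $J_1\xi = |\la|\xi$. Hence $\|J_i\xi\| = O(|\la|^{1/2})$ for $i > 1$. For fixed $a \in \D$, the minimality of the eigenvalue gives
\[
\begin{split}
0 \leq \langle a\xi,[\Delta,a]\xi\rangle
&= \sum_i \big\langle a\xi,\, 2d_{X_i}(a)J_i\xi + d_{X_i}^2(a)\xi \big\rangle \\
&= 2|\la|\,\langle \xi, a^* d_{X_1}(a)\xi\rangle + O(|\la|^{1/2}).
\end{split}
\]
Divide by $|\la|$ and pass to a subnet along which both $X_1$ and the vector states converge. Lemma \ref{l:gro} then yields an inner unit vector in $\fk$, a contradiction.
\end{proof}

\section{A reciprocity formula}\label{s:rec}
\emph{Until Theorem \ref{t:erg} we assume in addition that $\mathcal I$ is finite.}
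\medskip

For each $y \in \mathcal I$, choose a minimal projection $e_y \in B(\Hs_y) \subseteq \mathcal N$ under some $1 \ot p_\rho$. Put
\[
e := \sum_y e_y, \qquad Q := e(D \mathbin{\bar\ot} B(L^2K))e, \qquad Q_0 := \bigoplus_y e_y Q e_y.
\]
Then $Q$ is a finite factor with an action of $K$, again denoted by $\al$. Its isotypic components are finite dimensional and $Q^K = \bigoplus_y \cc e_y$. We now let $\tau$ be the tracial state of $Q$ and put $t_y := \tau(e_y)$. Give $Q_0$ the invariant trace $\tau_0(c) := \sum_y t_y\,\tau(e_y c)$.

Let $V$ be a representation of $K$. Since $L^2K \ot V$ is a multiple of $L^2K$, each minimal projection of $(Q \ot B(V))^K$ is equivalent to some $e_y$ by an invariant partial isometry. Decomposing the projections $e_l \ot 1$, we find finitely many columns $a^r = (a_i^r)_i \in (Q \ot V)^K$ and indices $l(r),y(r) \in \mathcal I$ with
\begin{equation}\label{eq:fra}
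a^r = e_{l(r)}a^r e_{y(r)}, \qquad a^{r*}a^s = \de_{rs}\,e_{y(r)}, \qquad \sum_r a^r a^{r*} = 1.
\end{equation}
These columns form a linear basis of $(Q \ot V)^K$. Taking traces gives $\sum_r t_{y(r)} = \dim V$, so
\begin{equation}\label{eq:mul}
\dim (Q \ot V)^K \leq C \dim V
\end{equation}
with $C$ independent of $V$.

The columns $\bar a^r := (a_i^{r*})_i$ form a basis of $(Q \ot \overline V)^K$, and a comparison of traces shows that $\bar a^{r*}\bar a^s = \de_{rs}(t_{y(r)}/t_{l(r)})e_{l(r)}$. After normalization they are thus partial isometries with orthogonal ranges. The sum of their range projections fixes all invariant columns, so it equals $1$ by \eqref{eq:fra} for $\overline V$. In other words,
\begin{equation}\label{eq:con}
\sum_r \frac{t_{l(r)}}{t_{y(r)}}\, a_i^{r*}a_j^r = \de_{ij}.
\end{equation}

The following construction is a version of the Miyashita--Ulbrich action, see \cite{Ulb}. The matrix coefficients of $V$ are denoted by $u^V_{ij}$.

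\begin{lemma}\label{l:pos}
There is a unital representation $m$ of $C(K)$ on $L^2(Q_0,\tau_0)$ with
\[
m(u^V_{ij})\,c = \sum_r a_i^r\, c\, a_j^{r*} \qquad c \in Q_0.
\]
It satisfies $\al_g\, m(f)\,\al_g^{-1} = m\big(f(g^{-1}\cdot g)\big)$, and its spectral subspace at the identity of $K$ is $\cc 1$.
\end{lemma}
\begin{proof}
The formula $\beta_V(c) := \sum_r a^r c\, a^{r*}$ defines an equivariant unital $*$-homomorphism $Q_0 \to Q_0 \ot B(V)$. The matrix $\beta_V(c)$ is determined by
\begin{equation}\label{eq:bet}
\beta_V(c)\,a = a\,c \quad \text{for all } a \in (Q \ot V)^K.
\end{equation}
Thus $\beta_V$ is natural in $V$, and $m$ is well-defined on representative functions. If the columns $b^s$ satisfy \eqref{eq:fra} for $W$, then the columns $z^{rs} := (a_i^r b_k^s)_{i,k}$ are invariant and $\sum z^{rs}z^{rs*} = 1$. By \eqref{eq:bet}, $\beta_{V \ot W}(c) = \sum z^{rs}c\,z^{rs*}$. This says that $m$ is multiplicative.

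It follows from \eqref{eq:con} that $\tau_0(\beta_V(c)_{ij}) = \de_{ij}\tau_0(c)$. Since $\beta_V$ is a $*$-homomorphism, the matrix $(m(u^V_{ij}))$ is therefore an isometry of $L^2(Q_0,\tau_0) \ot V$. By multiplicativity it has the inverse $(m(\overline{u^V_{ji}}))$. Hence $m$ preserves adjoints and extends to $C(K)$.

The covariance relation expresses the equivariance of $\beta_V$. In particular, the spectral subspace at the identity is $K$-invariant. Its $K$-finite vectors are elements $c \in Q_0$ with $\beta_V(c) = c \ot 1$ for all $V$. By \eqref{eq:bet} these are exactly the central elements of $Q$, that is, the scalars.
\end{proof}

Under $m$, the class functions commute with $K$ and hence preserve the finite dimensional isotypic components. So $L^2(Q_0,\tau_0)$ is the direct sum of the spectral subspaces $\mathcal L_h$ of countably many conjugacy classes $h$. Define
\[
\nu_V(h) := \dim(\mathcal L_h \ot V)^K,
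\]
and extend this additively to virtual representations $V$. For an actual representation, \eqref{eq:mul} gives $\sum_h \nu_V(h) \leq C\dim V$.

The next identity is an analogue of the modular invariance of the full centre of an algebra, compare \cite{KoRu}. Characters are denoted by $\chi_V$.

\begin{lemma}\label{l:rec}
\[
\sum_h \nu_V(h)\,\chi_W(h) = \sum_h \nu_W(h)\,\overline{\chi_V(h)}
\]
\end{lemma}
\begin{proof}
The left hand side is the trace of $m(\chi_W) \ot 1$ on $(Q_0 \ot V)^K$. The columns $a^r$ with $l(r) = y(r)$ form an orthogonal basis of this space. With $b^s$ as above, the trace is therefore
\[
\sum_y \frac{1}{t_y} \sum_{r,s} \sum_{i,k} \tau\big(a_i^{r*}\, b_k^s\, a_i^r\, b_k^{s*}\big),
\]
where $r$ and $s$ satisfy $l(r) = y(r) = l(s) = y(s) = y$. Since $\tau$ is a trace, complex conjugation of this expression interchanges the roles of $V$ and $W$.
\end{proof}

\begin{prop}\label{p:abe}
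The group $K$ is abelian.
\end{prop}
\begin{proof}
Let $T$ be a maximal torus with Weyl group $\Wg$. Let $r := \dim T$ and let $p$ be the number of positive roots, so that $n := \dim K = r + 2p$. Assume that $p > 0$. For $\rho \in \widehat K$, let $|\rho|$ be the length of the highest weight. Weyl's formula gives $\dim\rho = O((1+|\rho|)^p)$.

For a smooth class function $\phi = \sum_\rho \hat\phi(\rho)\chi_\rho$, put $\theta_h(\phi) := \sum_\rho \nu_\rho(h)\hat\phi(\rho)$. These numbers are absolutely summable in $h$. By Lemma \ref{l:rec},
\begin{equation}\label{eq:rec}
\sum_h \nu_V(h)\,\phi(h) = \sum_h \theta_h(\phi)\,\overline{\chi_V(h)}
\end{equation}
for every virtual representation $V$. Choose a point $t_h \in T$ in each class and form the discrete measure
\[
\kappa_\phi := \sum_h \theta_h(\phi) \sum_{w \in \Wg} \varepsilon_{w t_h}
\]
on $T$, where $\varepsilon_t$ is the point mass at $t$. The last assertion of Lemma \ref{l:pos} says that
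\begin{equation}\label{eq:one}
\kappa_\phi(\{1\}) = |\Wg| \int_K \phi .
\end{equation}
For $\mu \in \widehat T$, let $V_\mu$ be the virtual representation of $K$ whose restriction to $T$ is $\bigoplus_{w \in \Wg} w\mu$. Then \eqref{eq:rec} becomes
\begin{equation}\label{eq:fou}
\widehat\kappa_\phi(\mu) = \sum_h \nu_{V_\mu}(h)\,\phi(h).
\end{equation}

Call $h$ regular if the centralizer of $t_h$ is $T$. For such a class, Mackey's imprimitivity theorem shows that $\mathcal L_h$ is induced from a representation $E_h$ of $T$. Thus $\nu_V(h) = \dim(E_h \ot V)^T$. Since $V_\mu$ restricts to an actual representation of $T$, the number $\nu_{V_\mu}(h)$ is a non-negative integer.

Suppose now that $\phi \geq 0$ is supported on regular classes. By \eqref{eq:fou},
\[
\widehat\kappa_\phi \geq 0 \quad \text{and} \quad (\widehat\kappa_\phi)^2 \geq \widehat\kappa_{\phi^2}.
\]
We take means of almost periodic functions on $\widehat T$. The mean of $\mu \mapsto \widehat\kappa_\phi(\mu)\mu(t)$ is $\kappa_\phi(\{t\})$, and the mean of $|\widehat\kappa_\phi|^2$ is $\sum_t |\kappa_\phi(\{t\})|^2$. In view of \eqref{eq:one}, the two inequalities give
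\begin{equation}\label{eq:two}
|\kappa_\phi(\{t\})| \leq |\Wg| \int_K \phi \quad \text{and} \quad \sum_{t \in T} |\kappa_\phi(\{t\})|^2 \geq |\Wg| \int_K \phi^2.
\end{equation}

Choose a non-zero, smooth, invariant function $\psi \geq 0$ on $\fk$ with compact support in the set of regular elements. For large $R$, define $\phi_R(\exp X) := R^n\psi(RX)$ near the identity and $\phi_R := 0$ elsewhere. A small $X$ has the same centralizer as $\exp X$, so \eqref{eq:two} applies to $\phi_R$. Since $\int\phi_R = O(1)$ and $\int\phi_R^2$ is of order $R^n$, there is a $c > 0$ with
\begin{equation}\label{eq:low}
\sum_t |\kappa_{\phi_R}(\{t\})| \geq c R^n.
\end{equation}

On the other hand, choose $s > 1$ with $s(r+p) < n$. There are only $O(R^{s(r+p)})$ classes $h$ such that $\nu_\rho(h) \neq 0$ for some $|\rho| \leq R^s$. By \eqref{eq:two}, each of them contributes $O(1)$ to the sum in \eqref{eq:low}. The remaining classes contribute at most
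\[
C\,|\Wg| \sum_{|\rho| > R^s} \dim\rho \cdot |\hat\phi_R(\rho)|.
\]
Applying the $k$th power of the Laplacian to $\phi_R$ gives $|\hat\phi_R(\rho)| \leq C_k |\rho|^{-2k}R^{2k + n/2}$. For large $k$ the last sum is therefore $O(R^{s(r+p) + n/2 - 2k(s-1)})$, which tends to zero. Thus the left hand side of \eqref{eq:low} is $O(R^{s(r+p)})$, a contradiction.
\end{proof}

We now drop the assumption that $\mathcal I$ is finite. Let $S$ be the simply connected cover of the commutator subgroup of $K$. It is a compact group on which $K$ acts by conjugation.

\begin{thm}\label{t:erg}
There is a norm continuous unitary representation $v : S \to D$ with $\al_s = \Ad v_s$ and $\al_g(v_s) = v_{gsg^{-1}}$ for $s \in S$ and $g \in K$. If the centre of $K$ has dimension at most one, then this centre acts trivially on $D$.
\end{thm}
\begin{proof}
For inner $X$, let $h_X$ be the unique element of trace zero with $\de_X = [h_X,\cdot\,]$. It is skew-adjoint and $\al_g(h_X) = h_{\Ad_g X}$. So the inner elements form an ideal $\fk_1$, and $X \mapsto h_X$ is a homomorphism of Lie algebras. By ergodicity it vanishes on the centre of $\fk_1$. On $[\fk_1,\fk_1]$ it integrates to a norm continuous representation of a simply connected compact group. The $h_X$ therefore generate a finite dimensional invariant unital subalgebra $F$. This is a factor, because $K$ is connected and acts ergodically.

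Write $D = F \ot D_1$, where $D_1$ is the relative commutant of $F$. The ideal $\fk_1$ acts trivially on $D_1$, and the complementary ideal $\fk_2 := \fk_1^\perp$ acts trivially on $F$. Hence no non-zero element of $\fk_2$ is inner on the factor $D_1$. The quotient of $K$ which acts faithfully on $D_1$ thus has Lie algebra $\fk_2$, and it is abelian by Propositions \ref{p:fin} and \ref{p:abe}. So $[\fk,\fk] \subseteq \fk_1$, and the first assertion follows.

If the centre of $K$ has dimension at most one, then this quotient is a circle or is trivial. By ergodicity, $D_1$ is then generated by a single unitary, so $D_1 = \cc$. Thus $D = F$, and the centre of $K$ fixes the generators $h_X$.
\end{proof}

\section{Decomposition of derivations}\label{s:dec}
\emph{In this section a compact connected Lie group $G$ acts on a non-zero simple $C^*$-algebra $A$. Among the closed connected normal subgroups to which $G$ reduces, we fix one of least dimension and call it $N$.}
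\medskip

An ideal in the Lie algebra of $N$ is an ideal in $\fg$. By minimality, $N$ therefore reduces to none of its proper closed normal subgroups. Proposition \ref{p:red}, with $L = N$, has the following consequence:
\begin{equation}\label{eq:fix}
\text{\emph{For all choices of $M$, $I$ and $\sigma$, the point $x$ is fixed by $N$.}}
\end{equation}

Let $Z$ be the identity component of the centre of $N$, and let $S$ be the simply connected cover of the commutator subgroup of $N$. Then $Z \subseteq Z_G$, and $S \times Z \to N$ is surjective.

Choose an irreducible covariant representation of $(A,N)$, with unitaries $U_g$. Put $M := A''$ and $D := M'$, and let $B$ be the norm closure of $\F_N(M)$. The action $\Ad U$ of $N$ on $D$ is ergodic.

\begin{lemma}\label{l:fac}
The algebra $M$ is a factor. There is a strongly continuous unitary representation $u : S \to M$ with $\al_s = \Ad u_s$ and $\al_g(u_s) = u_{gsg^{-1}}$ for $s \in S$ and $g \in N$. If $\dim Z \leq 1$, then $U_z \in M^N$ for all $z \in Z$.
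\end{lemma}
\begin{proof}
The action on the common centre of $M$ and $D$ is ergodic. If this centre is not $\cc$, it contains the entries $z_j$ of a non-zero invariant column for a non-trivial irreducible representation. Then $\sum_j z_j^* z_j$ is a non-zero scalar. But an invariant character of the centre of $B$ vanishes on all the $z_j$, and such a character exists by \eqref{eq:fix} with $I = 0$. Hence $M$ and $D$ are factors.

Let $v : S \to D$ be given by Theorem \ref{t:erg}, and put $u_s := U_s v_s^*$. This unitary commutes with $D$, so it lies in $M$, and $u_s u_t = U_s u_t v_s^* = u_{st}$. The two identities follow from the corresponding ones for $U$ and $v$. If $\dim Z \leq 1$, Theorem \ref{t:erg} also says that $U_z$ commutes with $D$. It is $N$-invariant because $z$ is central.
\end{proof}

Let $p_\la \in M^N$ be the isotypic projections of $u$, indexed by highest weights, and put $P_n := \sum_{|\la| \leq n} p_\la$.

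\begin{lemma}\label{l:tig}
$\|a(1 - P_n)\| \to 0$ for all $a \in A$.
\end{lemma}
\begin{proof}
Let $b \in \F_N(M)$. If $p_\mu b p_\la \neq 0$, then $\mu - \la$ is a weight of the finite dimensional $S$-module generated by $b$. Hence $b$ is a finite sum of elements
\[
b_\nu := \sum_\la p_{\la + \nu}\, b\, p_\la \in \F_N(M).
\]
It follows that the closed invariant left ideal
\[
I := \{ b \in B \mid \|b(1 - P_n)\| \to 0 \}
\]
is two-sided. We must show that $A \subseteq I$.

Let $X_j$ be an orthonormal basis of the Lie algebra $\mathfrak s$ of $S$, and let $J_j$ be the corresponding selfadjoint generators of $u$. Then $\|J_j p_\la\| \leq |\la|$, and $\sum_j J_j^2$ acts on the range of $p_\la$ by a scalar $|\la|^2 + O(|\la|)$. With $r_\la := 1 + |\la|$, define
\[
\zeta_j := \sum_\la r_\la^{-1} J_j p_\la \in \F_N(M).
\]
These selfadjoint elements transform under $N$ as the $X_j$ do, and $\sum_j \zeta_j^2 - 1 \in I$. Moreover,
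\[
[\zeta_j,b_\nu]\,p_\la = -i r_{\la+\nu}^{-1}\,\de_{X_j}(b_\nu)\,p_\la + (r_{\la+\nu}^{-1} - r_\la^{-1})\,b_\nu J_j p_\la
\]
has norm $O(r_\la^{-1})$. For fixed $\nu$, these operators have orthogonal supports and orthogonal ranges. Hence $[\zeta_j,b_\nu] \in I$, and the $\zeta_j$ are central in $B/I$.

If $A \not\subseteq I$, then \eqref{eq:fix} provides an $N$-invariant character $x$ of the centre of $B/I$. But then $\sum_j x(\zeta_j)X_j$ is an invariant unit vector in the semisimple Lie algebra $\mathfrak s$, which is impossible.
\end{proof}

\begin{prop}\label{p:cor}
The $P_n$ are $G$-invariant projections in the multiplier algebra of $A$, and they converge strictly to $1$. Furthermore,
\[
\F_N(P_n A P_n) = \F_Z(P_n A P_n).
\]
\end{prop}
\begin{proof}
Let $a \in A^N$ be positive, let $0 < \varepsilon < \|a\|$, and put $e := (a - \varepsilon)_+$. Let $q \in M$ be the support of $e$. Since $a$ commutes with $u$, Lemma \ref{l:tig} shows that $q \leq P_n$ for large $n$. Thus $J_j q$ is bounded, and it implements a derivation of the simple $C^*$-algebra $\overline{eAe}$.

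By Sakai's theorem, a bounded derivation of a simple $C^*$-algebra is implemented by a multiplier, \cite{Sak}. The weak closure $qMq$ of $\overline{eAe}$ is a factor, so this multiplier differs from $J_j q$ by a scalar. Each $p_\la q$ and each $u_s q$ belongs to the algebra generated by $q$ and the $J_j q$. Hence $p_\la e$ and $u_s e$ lie in $A$. The elements $e$ contain an approximate unit for $A$, and so $p_\la$ and $u_s$ are multipliers. By Lemma \ref{l:tig}, $P_n \to 1$ strictly, and consequently $u$ is strictly continuous.

For $g \in G$, the representation $s \mapsto \al_g(u_{g^{-1}sg})$ implements the same automorphisms as $u$. The two are equal, because the multiplier algebra has trivial centre and $S$ has no non-trivial characters. Since $G$ is connected, it acts on $S$ by inner automorphisms. Therefore $\al_g(p_\la) = p_\la$.

Finally, only finitely many irreducible representations of $S$ occur in $P_n A P_n$. A $Z$-finite element of this algebra is thus finite for $S \times Z$, and hence for $N$.
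\end{proof}

We can now establish the first of our two main theorems.

\begin{proof}[Proof of Theorem \ref{t:dec}]
As $A$ is unital, $P_n = 1$ for large $n$. So $\F_N(A) = \F_Z(A) \supseteq \F_{Z_G}(A)$. Since $G$ reduces to $N$, this proves the first assertion. If $G$ is semisimple, then $\F_{Z_G}(A) = A$. The extension of $\de - \de_Y$ is then bounded by Lemma \ref{l:con} and inner by Sakai's theorem.
\end{proof}

A one-dimensional centre is handled by the following observation.

\begin{prop}\label{p:cir}
Suppose that $\dim Z \leq 1$. Every $G$-derivation is of the form
\[
\de = \de_Y + \de_0 + \beta,
\]
where $Y \in \fg$, $\de_0$ is an $N$-derivation which commutes with $Z$, and $\beta$ is a bounded $*$-derivation of $A$.
\end{prop}
\begin{proof}
Choose $Y$ such that $\de - \de_Y$ extends to an $N$-derivation $\de_1$, and extend $\de_1$ to $\F_N(M)$ by Lemma \ref{l:ext}. For $z \in Z$ we have $U_z \in M^N$, so
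\[
(\al_z \de_1 \al_z^{-1})(a) - \de_1(a) = U_z\,\de_1(U_z^*)\,a + a\,\de_1(U_z)\,U_z^*.
\]
Since $\de_1$ is bounded on $M^N$, these maps are bounded uniformly in $z$. It suffices to put $\de_0(a) := \int_Z (\al_z\de_1\al_z^{-1})(a)\,dz$ for $a \in \F_N(A)$, and to let $\beta$ be the closure of $\de_1 - \de_0$.
\end{proof}

\section{Generators}\label{s:gen}
\emph{We keep the setting of Section \ref{s:dec} and assume that the centre of $G$ has dimension at most one.}
\medskip

We begin with a variant of a familiar fact about derivations which commute with a compact abelian group, compare \cite{BEJ,Bra}.

\begin{lemma}\label{l:inv}
Let $G$ act on a $C^*$-algebra $E$. Let $Y \in \fg$, let $\de_0 : \F_Z(E) \to E$ be a $*$-derivation which commutes with $Z$, and let $\beta$ be a bounded $*$-derivation of $E$. Then $\de_Y + \de_0 + \beta$ is a pregenerator on $\F_G(E)$.
\end{lemma}
\begin{proof}
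By bounded perturbation we may assume that $\beta = 0$. Since $Z$ is central in $G$, the isotypic components $E(k)$, $k \in \widehat Z$, are $G$-invariant. On each of them, $\de_0$ is a bounded operator by Lemma \ref{l:con}, and $\F_G(E) \cap E(k)$ is a core for the generator of $\al_{\exp(tY)}$. So the closure of $\de_Y + \de_0$ generates a strongly continuous group on $E(k)$.

These groups combine to a group $(\sigma_t)$ on $\F_Z(E)$ which commutes with $Z$. It consists of $*$-automorphisms by the Leibniz rule, and it is therefore isometric on the $C^*$-algebra $E^Z$. The conditional expectation $\mathbb E : E \to E^Z$ is faithful, so
\[
\|a\| = \lim_{n \to \infty} \big\|\mathbb E\big((a^*a)^n\big)\big\|^{1/(2n)}.
\]
Hence each $\sigma_t$ is isometric, and $(\sigma_t)$ extends to a strongly continuous group on $E$. Its generator extends $\de_Y + \de_0$. The closure of the range of $1 - \de_Y - \de_0$ contains each $E(k)$, so $\F_G(E)$ is a core.
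\end{proof}

\begin{proof}[Proof of $(2) \Rightarrow (1)$ in Theorem \ref{t:gen}]
Let $\de$ be a $G$-derivation, and let $p$ be one of the projections $P_n$. Consider the $*$-derivation $\de_p(a) := p\,\de(a)\,p$ on $\F_G(pAp)$. Compress the decomposition in Proposition \ref{p:cir} by $p$. By Proposition \ref{p:cor}, the compression of $\de_0$ is defined on all of $\F_Z(pAp)$. Hence $\de_p$ is a pregenerator on $pAp$ by Lemma \ref{l:inv}. For real $\la \neq 0$, the operator $\la - \de_p$ thus has dense range and is bounded below by $|\la|$.

Use Lemma \ref{l:ext} to extend $\de$ in a faithful $G$-covariant representation. Since $p$ is invariant, $\|\de(p)\| \leq C$ with $C$ independent of $n$. The Leibniz rule gives
\begin{align*}
\|p\,\de(a)\,p - \de_p(pap)\| &\leq 2C\|a\| && a \in \F_G(A), \\
\|\de(a) - \de_p(a)\| &\leq 2C\|a\| && a \in \F_G(pAp).
\end{align*}

By the first estimate, $\|(\la - \de)a\| \geq |\la|\,\|pap\| - 2C\|a\|$. Letting $n \to \infty$, we see that $\pm\de - 2C$ are dissipative. In particular, $\de$ is closable.

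Now let $|\la| > 2C$, and suppose that $\varphi \in A^*$ vanishes on the range of $\la - \de$. For $a \in \F_G(pAp)$, the second estimate gives
\[
\big|\varphi\big((\la - \de_p)a\big)\big| \leq 2C\|\varphi\|\,\|a\| \leq \frac{2C}{|\la|}\,\|\varphi\|\,\|(\la - \de_p)a\|.
\]
So the restriction of $\varphi$ to $pAp$ has norm at most $2C\|\varphi\|/|\la|$. These corners have dense union, and hence $\varphi = 0$.

By the Lumer--Phillips theorem, the closure of $\de$ generates a strongly continuous group. This closure is a $*$-derivation, so the group consists of $*$-automorphisms.
\end{proof}

\section{Example: The rotation algebras}\label{s:exa}
\emph{In this section $A$ is an irrational rotation algebra, with canonical unitary generators $U,V$ and the usual action of $\mathbb T^2$.}
\medskip

The algebra $A$ is simple and unital. If the centre of a compact connected Lie group $G$ has dimension at least two, then $G$ surjects onto $\mathbb T^2$. It thereby acts on $A$, and $\F_G(A)$ is contained in the smooth subalgebra $A^\infty$. The next proposition therefore proves $(1) \Rightarrow (2)$ in Theorem \ref{t:gen}. The construction uses the classical Jordan--Wigner transformation for a spin chain with growing couplings.

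\begin{prop}
There is a closable $*$-derivation $\de : A^\infty \to A$ such that $1 - \de$ does not have dense range.
\end{prop}
\begin{proof}
By \cite{BKR}, $A$ is approximately divisible. That is, it has unital finite dimensional subalgebras without one-dimensional summands whose unit balls commute arbitrarily well with any given finite set.

We choose inductively commuting copies of $M_2(\cc)$ in $A$, with units $q_k$ and Pauli matrices $x_k,z_k$. We require that $q_1\cdots q_k \neq 0$, and that the commutators of $x_k$ and $z_k$ with $U$ and $V$ have norm at most $8^{-k}$. To see that this is possible, note that a finite dimensional subalgebra as above contains two copies of $M_2(\cc)$ whose units have sum at least $1$. One of these units has norm at least $1/2$ after compression by $q_1 \cdots q_{k-1}$. A small perturbation of the matrix units then makes this copy commute exactly with the earlier ones.

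There is a $*$-homomorphism $\pi$ from the $C^*$-algebra generated by these copies onto $\bigotimes_k M_2(\cc)$, which maps $x_k,z_k$ to the Pauli matrices of the $k$th factor. Put
\[
g_{2k-1} := z_k, \qquad g_{2k} := x_k x_{k+1}, \qquad \de_n := \sum_{j=1}^n 2^{j-1}\, i[g_j,\cdot\,].
\]
For $a \in A^\infty$ we have $\|[g_j,a]\| = O(8^{-j/2})$, so $\de(a) := \lim_n \de_n(a)$ exists. The $*$-derivation $\de$ is dissipative and hence closable. The resolvents $(1 - \de_n)^{-1}$ are contractions, and they converge pointwise on the range of $1 - \de$. It therefore suffices to show that $(1 - \de_n)^{-1}(x_1)$ does not converge.

Define $\gamma_0 := \pi(x_1)$ and $\gamma_j := i\pi(g_j)\gamma_{j-1}$. Then $\pi(g_l)$ anticommutes with $\gamma_j$ for $l \in \{j,j+1\}$ and commutes with it otherwise. After applying $\pi$, we thus have
\[
\de_n(\gamma_j) = 2^{j+1}\gamma_{j+1} - 2^j\gamma_{j-1} \qquad 0 \leq j \leq n,
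\]
where the terms with $\gamma_{-1}$ and $\gamma_{n+1}$ are omitted. Also, $\operatorname{tr}(\gamma_0\gamma_j) = 0$ for $j \geq 1$. Solving the tridiagonal system gives
\[
\operatorname{tr}\Big(\gamma_0\,\pi\big((1 - \de_n)^{-1}(x_1)\big)\Big) = \frac{1}{s_1}, \quad \text{where} \quad s_{n+1} := 1, \quad s_j := 1 + \frac{4^j}{s_{j+1}}.
\]
If $s_{j+1} \leq 2$, then $s_j \geq 1 + 4^j/2$, and for $j \geq 2$ this gives $s_{j-1} \leq 2$. Hence $s_1 \leq 2$ for even $n$ and $s_1 \geq 3$ for odd $n$. The resolvents do not converge, and the proposition is proved.
\end{proof}

\end{document}
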